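# Stable necklace solitons and rotating azimuthons of every order in nonlocal optical media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth nonlocal response stabilizes single-ring beams with any even number of lobes and any modulation depth at high power. Nonrotating necklaces are exact solitons, linearly stable at all distances. Rotating azimuthons are linearly stable over distances exceeding any power of the beam power. With four or more lobes, an explicit Lyapunov functional also controls perturbations of finite size. The nonrotating dipole is the only marginal case: it is stable or unstable according to the sign of the fourth derivative of the response.

---

Spatial solitons have been observed in liquid crystals [1] and lead glass [2], where the index change at a point depends on the light in a whole neighborhood. Such a nonlocal response holds together beams that a local medium would split, including vortex rings [3], multipoles and necklaces [4–6], and the rotating modulated vortices called azimuthons [7–9]. The usual explanation is that a narrow beam induces a parabolic waveguide [10]. For an exactly parabolic kernel, Maeda and Masaki proved that the excited modes are indeed stable [11]. This does not settle the question for other kernels. A parabolic guide has equidistant levels, so perturbations of positive and negative energy are in resonance, and an arbitrarily weak anharmonicity can make them grow [12].

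The basic example is the rotating dipole of Lopez-Aguayo *et al.* [8]. They propagated approximate profiles in a Gaussian medium and found them stable above a threshold that falls as the rotation gets faster. Later work extended the simulations to more lobes [5,6,9], computed internal modes, and estimated the angular velocity of the dipole variationally [13,14]. To our knowledge, the evidence that such lobed beams are stable in a nonparabolic medium is numerical, and covers a few low orders at selected powers.

In this Letter we treat the whole family of Ref. [8] analytically, for every order, every modulation depth, and general smooth responses. We construct the beams and find their angular velocity (Theorem 1), decide their linear stability (Theorem 2), and bound the effect of strong perturbations (Theorem 3). We use the expansion about the parabolic guide [15], Krein's definiteness criterion [16], the idea of taking an averaged perturbation as a Lyapunov function [17], and a truncation in the spirit of Bourgain's high–low method [18]. The new mechanism is that, for four or more lobes, the averaged anharmonicity is a sum of squares that vanishes exactly on the azimuthons.

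The envelope of a paraxial beam obeys

$$i\partial_zE+\nabla^2E+(R*|E|^2)E=0,\qquad R=\pi^{-1}[1-w(r)].\tag{1}$$

We assume that $w$ is smooth on the plane, is bounded together with all its derivatives, and satisfies $w\ge c\min(r^2,1)$. Its Taylor series is

$$w=r^2-\kappa_2r^4+\kappa_3r^6-\cdots,\qquad \kappa_2\ne0 .$$

The Gaussian response of Ref. [8] has $\kappa_n=1/n!$. For a beam of power $P$, put $\epsilon=(\pi/P)^{1/2}$, $x=\vec r/\sqrt\epsilon$, $t=z/\epsilon$ and $E=(P/\epsilon)^{1/2}e^{iPz/\pi}u$. Then the $L^2$ norm is $\|u\|=1$, and

$$iu_t=-\Delta u+(W*|u|^2)u,\qquad W(x)=\frac{w(\sqrt\epsilon\,x)}{\epsilon}=|x|^2-\eta|x|^4+\gamma|x|^6-\cdots,\tag{2}$$

with $\eta=\kappa_2\epsilon$ and $\gamma=\kappa_3\epsilon^2$. Strong nonlocality means small $\epsilon$. Constants $c,C$ never depend on $\epsilon$, and $O(\epsilon^\infty)$ means $O(\epsilon^n)$ for every $n$.

Introduce circular ladder operators with $\zeta=x_1+ix_2=a_+^\dagger+a_-$, and put $n_\pm=a_\pm^\dagger a_\pm$. Then $H_0=-\Delta+|x|^2=2(N+1)$ with $N=n_++n_-$, and $L=-i\partial_\varphi=n_+-n_-$. We call the eigenspaces of $N$ *levels* and write $\|v\|_{(k)}=\|(N+1)^{k/2}v\|$. Two elementary facts are used repeatedly. Up to terms linear in $x$ or in $x'$,

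$$|x-x'|^4=|\zeta|^4+|\zeta'|^4+4|\zeta|^2|\zeta'|^2+\zeta^2\bar\zeta'^2+\bar\zeta^2\zeta'^2 .\tag{3}$$

The level-preserving parts of the operators that appear here are

$$|\zeta|^2\to N+1,\qquad \zeta^2\to2a_+^\dagger a_-,\qquad |\zeta|^4\to(N+1)(N+2)+2n_+n_- .\tag{4}$$

Let $\phi_\pm\propto|x|^me^{-|x|^2/2\pm im\varphi}$ be the normalized vortex modes, $m\ge1$. As $\epsilon\to0$ the ansatz of Ref. [8] becomes

$$\phi=\alpha\phi_++\beta\phi_-\propto|x|^me^{-|x|^2/2}(\cos m\varphi+ip\sin m\varphi),\qquad \alpha,\beta=\frac{1\pm p}{\sqrt{2(1+p^2)}} .$$

It has $2m$ lobes for $p<1$, and angular momentum $mS$, where $S=\alpha^2-\beta^2=2p/(1+p^2)$. A field $u=e^{-i\mu t}e^{-i\Omega tL}Q$, rotating with angular velocity $\Omega$, solves Eq. (2) if $FQ=0$, where

$$F=-\Delta+W*|Q|^2-\mu-\Omega L .$$

**Theorem 1.** *Fix $m\ge1$ and $0\le p<1$. For small $\epsilon$ there are real $\mu,\Omega$ and a profile with $\|Q\|=1$ and $Q=\phi+O(\epsilon)$ in the Schwartz space, with the following properties. If $p=0$, then $\Omega=0$ and $FQ=0$. If $p>0$, then $FQ=O(\epsilon^\infty)$ and*

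$$\Omega=\frac{S}{2m}\left[\frac{(2m)!}{m!}\right]^2\kappa_{2m}\,\epsilon^{2m-1}+O(\epsilon^{2m}).\tag{5}$$

*Proof.* For $\Omega\neq0$ the operator $-\Delta-\Omega L$ is unbounded below. For $p>0$ we therefore first replace $w$ by a smooth radial $\tilde w\ge cr^2$ that equals $w$ for $r\le1$ and $r^2$ for $r\ge2$. The rescaled kernels satisfy

$$|W-\tilde W|\le C_n\epsilon^n|x|^{2n+2}\quad\text{for every }n.\tag{6}$$

For $p=0$ we keep $w$ and set $\Omega=0$. Until the last step of the proof of Theorem 2, $W$ denotes the kernel so chosen. Let $h=-\Delta+W$ and $\|v\|_h^2=\langle v,(h+1)v\rangle$. For $p>0$ this form bounds the form of $L$.

For an even density of unit mass, $W*|Q|^2=W+U+\mathrm{const}$, where $U=\int T(x,x')|Q(x')|^2dx'$ and

$$T=\tfrac12[W(x-x')+W(x+x')]-W(x)-W(x').$$

This function is even in each argument and vanishes when either is zero. A multiple of $|x|^2$ in $W$ does not contribute to it. Taylor's formula thus gives $|T|\le C\epsilon W(x)W(x')$.

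Consider fields $\sum Q_\ell(|x|)e^{i\ell\varphi}$ with real $Q_\ell$, where $\ell$ runs over odd multiples of $m$. For $p=0$ require also $Q_\ell=Q_{-\ell}$. By the harmonic approximation theorem [19], the eigenvalues and eigenprojections of $h$ below any fixed energy converge to those of $H_0$. Hence, among these harmonics, the lowest eigenvalue $\mu_0$ of $h$ has eigenfunctions $\phi_\pm^\epsilon\to\phi_\pm$ and is separated from the rest by a fixed gap. Put

$$Q=(1-\|Q^\perp\|^2)^{1/2}(\alpha\phi_+^\epsilon+\beta\phi_-^\epsilon)+Q^\perp,\qquad Q^\perp\perp\phi_\pm^\epsilon .$$

The equation becomes $(h-\mu_0)Q=(\mu_1+\Omega L-U)Q$. Since $\alpha\beta\neq0$, its projections on $\phi_\pm^\epsilon$ determine $\mu_1\pm m\Omega=O(\epsilon)$ as Lipschitz functions of $Q^\perp$. The remaining equation is a contraction in a ball $\|Q^\perp\|_h\le C\epsilon$.

For small $\epsilon$, the potential in $F$ minus $\Omega^2|x|^2/4$ exceeds any given constant outside a fixed ball. Test $(F-\lambda)\psi=f$ against $(1+|x|^2)^n\psi$ and use elliptic regularity. This bounds each Schwartz seminorm of $\psi$ by $\|\psi\|$ and seminorms of $f$, uniformly in $\epsilon$ and in bounded $\lambda$. Thus $Q$ and the low eigenfunctions of $h$ and $F$ are uniformly Schwartz, and the Taylor series of $W$ may be inserted term by term. In particular $Q=\phi+O(\epsilon)$. By Eq. (6), restoring the original kernel leaves a residual $O(\epsilon^\infty)$.

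Finally, let $V'$ be the nonradial part of $W*|Q|^2$. The equations for $Q_{\pm m}$ contain the same symmetric radial operator. Cross-multiplying and subtracting them gives

$$2m\Omega\langle Q_m,Q_{-m}\rangle=\langle Q_{-m},(V'Q)_m\rangle-\langle Q_m,(V'Q)_{-m}\rangle .$$

The density contains only harmonics divisible by $2m$, and these first occur in $|x-x'|^{4m}$. Therefore

$$V'=-\kappa_{2m}\epsilon^{2m-1}\alpha\beta\,\frac{(2m)!}{m!}\,(\zeta^{2m}+\bar\zeta^{2m})+O(\epsilon^{2m}).$$

Since $\int|x|^{2m}|\phi_\pm|^2=(2m)!/m!$, Eq. (5) follows. ∎

In the Gaussian medium the angular velocity per unit $z$ is thus asymptotic to

$$\frac{S}{2m}\binom{2m}{m}\left(\frac{\pi}{P}\right)^{m-1}.$$

For the dipole this equals $S$. It explains the weak dependence on power seen in Ref. [8], and agrees with the variational estimate of Ref. [13] after rescaling the width of the response.

To examine stability, replace $Q$ by $Q+v$ in the rotating frame and linearize:

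$$v_t=\mathcal Av=-i(F+\mathcal B)v,\qquad \mathcal Bv=2Q\,W*\mathrm{Re}(\bar Qv).\tag{7}$$

Let $Y$ be the space of perturbations with $\mathrm{Re}\langle AQ,v\rangle=0$ for the six operators $A=1,L,x_j,-i\partial_j$. To first order these perturbations leave the power, angular momentum, centroid and tilt unchanged. The space $Y$ contains the span $Z$ of the phase mode $iQ$ and the rotation mode $iLQ$.

**Theorem 2.** *Fix $m\ge1$ and $0\le p<1$, and let $\epsilon$ be small. If $(m,p)\ne(1,0)$, put $\Lambda=1$. If $(m,p)=(1,0)$, assume $\kappa_2>0$ and put $\Lambda=\epsilon^{-1/2}$. Then all solutions of Eq. (7) satisfy*

$$\|v(t)\|\le C\Lambda(1+|t|)^3\|v(0)\|,\tag{8}$$

*and those with $v(0)\in Y$ satisfy*

$$\operatorname{dist}_{L^2}(v(t),Z)\le C\Lambda\|v(0)\|_{(1)} .\tag{9}$$

*For $p=0$ these bounds hold for all $t$, so the spectrum of $\mathcal A$ is purely imaginary. For $p>0$ and any $s$, they hold for $|t|\le\epsilon^{-s}$ once $\epsilon<\epsilon_0(m,p,s)$.*

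*In the remaining case, $(m,p)=(1,0)$ with $\kappa_2<0$, the soliton is unstable with growth rate $\sqrt{12}\,|\eta|^{3/2}+O(\epsilon^2)$.*

No symmetry is imposed on the perturbations. Every response with a nonnegative Fourier transform, including the Gaussian, has $\kappa_2>0$. The response $R\propto\exp(-r^2-r^4)$ has $\kappa_2<0$.

*Proof. Step 1: splitting of the spectrum.* The six symmetry modes $iAQ$ span an invariant space of $\mathcal A$. Its symplectic complement is $Y$, which is therefore invariant. The modes in $Z$ are stationary.

Write $W=|x|^2+W'$. For $v\in Y$ the function $|x|^2*\mathrm{Re}(\bar Qv)$ is constant in $x$, and for $v\in Z$ it is zero. Replacing $W$ by $W'$ in $\mathcal B$ therefore changes a solution in $Y$ only by a multiple of $iQ$. We make this replacement and complexify $(v,\bar v)$ to $\Psi=(f,g)$. Then $i\Psi_t=\mathsf M\Psi$, where

$$\mathsf M\Psi=\big(Ff+Q\,W'*\sigma,\ -\bar Fg-\bar Q\,W'*\sigma\big),\qquad \sigma=\bar Qf+Qg .$$

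This flow conserves the Hermitian forms

$$\mathsf H=\langle f,Ff\rangle+\langle\bar g,F\bar g\rangle+\iint W'(x-x')\bar\sigma(x)\sigma(x'),\qquad \mathsf K=\|f\|^2-\|g\|^2 .$$

The terms of $\mathsf M$ containing $W'$ are $O(\epsilon)$ as maps from $L^2$ to the Schwartz space. The low eigenvalues of $F$ lie within $O(\epsilon)$ of those of $2(N-m)$. Hence the Riesz projections $\Pi_j$ of $\mathsf M$ for the circles $|\omega-2j|=1$, $|j|\le m$, are well defined. By the resolvent identity and the weighted bounds above, $\Pi_j$ is $O(\epsilon)$-close, as a map into the Schwartz space, to the orthogonal projection onto

$$\{f\text{ in level }m+j,\ \ \bar g\text{ in level }m-j\}.\tag{10}$$

On the range of $1-\sum\Pi_j$, the components of $f$ and $\bar g$ along the eigenfunctions of $F$ from levels $0,\dots,2m$ are $O(\epsilon)\|\Psi\|$. There $\mathsf H$ is equivalent to $\|\Psi\|_h^2$, so this part of the solution stays bounded.

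It remains to study the finite-dimensional spaces $Y_j=\Pi_jY\subset Y$. The six constraints stay independent at $\epsilon=0$. Thus $Y_j$ is $O(\epsilon)$-close to the subspace $Y_j^0$ of (10) on which the limiting constraints hold.

By Eq. (3), on Schwartz functions $F=2(N-m)-\eta F_1+O(\epsilon^2)$, where

$$F_1=|\zeta|^4+4(m+1)|\zeta|^2+q(\zeta^2+\bar\zeta^2)+(\Omega/\eta)L+\mathrm{const}.$$

Here $q=\int\zeta^2|\phi|^2$ equals $2\alpha\beta$ for $m=1$ and vanishes otherwise. The constant is fixed by $\langle\phi,F_1\phi\rangle=O(\epsilon)$.

At $\epsilon=0$ the space (10) lies in the kernel of $\mathsf H-2j\mathsf K$. Since $\mathsf H-2j\mathsf K$ is Hermitian, the $O(\epsilon)$ correction to a vector does not affect its value at first order. For a unit vector in $Y_j$ we therefore have

$$\mathsf H-2j\mathsf K=-\eta\Big[\langle f,F_1f\rangle+\langle\bar g,F_1\bar g\rangle+4\Big|\!\int\!|\zeta|^2\sigma\Big|^2+\Big|\!\int\!\zeta^2\sigma\Big|^2+\Big|\!\int\!\bar\zeta^2\sigma\Big|^2\Big]+O(\epsilon^2),\tag{11}$$

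with the bracket evaluated on the nearby vector of $Y_j^0$. We used Eq. (3) and the constraints $\int\sigma=\int x\sigma=0$.

*Step 2: four or more lobes.* For $m\ge2$ we have $q=0$ and $\Omega=O(\epsilon^3)$. By Eq. (4), the level-preserving part of $F_1$ is $D+(6m+7)(N-m)$, where

$$D=(N-m)^2+2n_+n_- .\tag{12}$$

The operator $D$ vanishes on $\phi_\pm$ and is at least $1$ on their orthogonal complement. Equation (11) shows that on $Y_j$, $j\neq0$, the conserved form

$$-\eta^{-1}\big\{\mathsf H-[2-(6m+7)\eta]\,j\,\mathsf K\big\}$$

is positive definite, with upper and lower bounds independent of $\epsilon$.

For $j=0$, the components of $f$ and $\bar g$ along $\phi_\pm$ form a four-dimensional space. The power and angular momentum constraints reduce it to the limit of $Z$. Since $Z$ lies in the kernel of $\mathsf H$, the same form is positive definite on $Y_0/Z$. For $m=1$ this count gives $Y_0=Z$.

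*Step 3: the rotating dipole.* Let $m=1$. By complex conjugation it suffices to treat $Y_1$. Put $b_1=\alpha a_++\beta a_-$, $b_2=\alpha a_--\beta a_+$ and $n_i=b_i^\dagger b_i$. Equation (5) gives $\Omega/\eta=2S+O(\epsilon)$. The level-preserving part of $F_1$ is then

$$D+13(N-1)+2(n_1-n_2-1)=D+15(N-1)-4n_2 .$$

In the basis $|n_1,n_2\rangle$, the centroid and tilt constraints leave

$$f=c_1|2,0\rangle+c_2|0,2\rangle,\qquad g=-\sqrt2\,c_1|0,0\rangle .$$

For these vectors $\mathsf K=|c_2|^2-|c_1|^2$ and $2\langle f,n_+n_-f\rangle=(1-S^2)|c_1-c_2|^2$. The integrals of $\sigma$ in Eq. (11) vanish by parity. The bracket is thus $15\mathsf K+3|c_1|^2-7|c_2|^2+(1-S^2)|c_1-c_2|^2$, and

$$\mathsf H-(2-10\eta)\mathsf K=\eta\big[\,|c_1+c_2|^2+S^2|c_1-c_2|^2\big]+O(\epsilon^2).\tag{13}$$

This is definite for every $p>0$. The two frequencies are $2-10\eta\pm2S\eta+O(\epsilon^2)$, so rotation separates a pair of modes of opposite energy sign.

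*Step 4: the nonrotating dipole.* For $S=0$ the two frequencies coincide at first order, and we need the next order. Now $Q$ is real and odd in $x_1$. The space $Y_1$ consists of functions even in both coordinates, and on such functions $F$ is invertible. On $Y_1$ parity gives $|x|^2*\sigma=0$, so its frequencies are exact frequencies of Eq. (7).

In terms of $y=f+g$, the operator $\mathsf M^2$ acts as $F(F+2B)$, where $By=Q\,W'*(Qy)$. The squared frequencies are therefore the values of $\omega^2$ at which the form

$$\langle y,(F+2B-\omega^2F^{-1})y\rangle\tag{14}$$

degenerates on the two-dimensional image of $Y_1$. This image has a real basis and is orthogonal to $x_1Q$. On it, Eq. (3) gives $By=O(\epsilon)\,x_1Q+O(\epsilon^2)$.

Among even functions $F$ has three eigenvalues near $\pm2$. Outside their eigenspace, $x_1Q$ is $O(\epsilon)$ and $F^2-4$ is boundedly invertible. So the part of $y$ outside it is $O(\epsilon^2)$. Up to $O(\epsilon^3)$ we may evaluate (14) on the three modes alone.

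To first order the potential is $|x|^2-\eta(|x|^4+10x_1^2+6x_2^2)$. This gives the moments $\langle x_1^2\rangle=\frac32+12\eta$ and $\langle x_2^2\rangle=\frac12+3\eta$. To second order, apart from a constant,

$$W*Q^2=\nu_1^2x_1^2+\nu_2^2x_2^2-\eta|x|^4+\gamma\,(|x|^6+24x_1^4+36x_1^2x_2^2+12x_2^4),$$

$$\nu_1=1-5\eta-\tfrac{103}2\eta^2+36\gamma,\qquad \nu_2=1-3\eta-\tfrac{51}2\eta^2+18\gamma .$$

Apply degenerate perturbation theory to the Cartesian oscillator states $n_1n_2$, using the standard orthonormal perturbed basis. The effective Hamiltonian is $2\nu_1n_1+2\nu_2n_2$ plus the following terms.

| element | $\eta$ | $\eta^2$ | $\gamma$ |
|---|---|---|---|
| $00$ | $-2$ | $-16-9/2$ | $6+36$ |
| $10$ | $-6$ | $-54-39/2$ | $24+126$ |
| $20$ | $-13$ | $-122-231/4$ | $69+288$ |
| $02$ | $-13$ | $-86-231/4$ | $69+180$ |
| $20,02$ | $-1$ | $-8-27/4$ | $9+18$ |

In the $\eta^2$ column, the first number is the effect of anisotropy on the first-order term. The second is the second-order shift due to $|x|^4$, which is $-n(17n^2-9\ell^2+19)/8$ for $n=N+1$ and angular momentum $\ell$. In the $\gamma$ column, the numbers come from $|x|^6$ and from the quartic terms. Subtracting the $10$ element gives $F$, and up to $O(\epsilon^3)$,

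$$\begin{aligned}
(F^2)_{00}&=4-56\eta-428\eta^2+720\gamma, & (F^2)_{20}&=4-68\eta-547\eta^2+1116\gamma,\\
(F^2)_{02}&=4-36\eta-195\eta^2+396\gamma, & (F^2)_{20,02}&=-4\eta-33\eta^2+108\gamma .
\end{aligned}$$

To first order, the components of $x_1Q$ along $00,20,02$ are $(1+7\eta/2)/\sqrt2$, $1+17\eta/4$ and $\eta/4$. Multiplication by $|F|^{1/2}$ turns them into $(1,\sqrt2,0)+O(\epsilon^2)$. Put $y=|F|^{1/2}(c_0,c_1,c_2)$, with the $c_i$ now referring to this Cartesian basis. The constraint becomes $c_0=-\sqrt2c_1+O(\epsilon^2)$.

The quartic part of $B$ does not contribute to (14). For the sextic part we need the moments $M_1=\int x_1^3Qy=3c_1/\sqrt2$ and $M_2=\int x_1x_2^2Qy=c_2/\sqrt2$, at leading order. They give

$$2\langle y,By\rangle=-2\gamma(20M_1^2+24M_1M_2+36M_2^2)=-\gamma(180c_1^2+72c_1c_2+36c_2^2).$$

Set $\omega^2=4-40\eta+\lambda$, with $\lambda=O(\epsilon)$. Up to $O(\epsilon^3)$ the form (14) is

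$$4\eta(c_1-c_2)^2+\lambda(c_1^2-c_2^2)+\eta^2(309c_1^2-66c_1c_2-195c_2^2)-72\gamma(7c_1+5c_2)(c_1-c_2).$$

Its determinant is a real quadratic polynomial in $\lambda$, equal to $192\eta^3-\lambda^2+O(|\lambda|\epsilon^2+\epsilon^4)$. The coefficient $\gamma$ has dropped out, and

$$\omega_\pm=2-10\eta\pm\sqrt{12\eta^3}+O(\epsilon^2).\tag{15}$$

For $\eta<0$ this is the stated instability. For $\eta>0$ the frequencies are real and distinct. Since $\mathsf M-2=O(\epsilon)$ on $Y_1$, the two eigenprojections are $O(\epsilon^{-1/2})$, which accounts for $\Lambda$.

*Step 5: general data.* We have shown that solutions in $Y$ are bounded modulo $Z$ in the norm $\|\cdot\|_h$, for all $t$. This gives Eq. (9). The component along $Z$ is driven only by the bounded part, so it grows at most linearly.

A general perturbation is a sum of translation and tilt modes, a constant combination of $Q$ and $LQ$, and a remainder in $Y$. The translation and tilt modes grow at most linearly. The constant combination supplies a constant force lying in $Y$. Hence the growth in $\|\cdot\|_h$ is at most $C\Lambda(1+|t|)^2$. The operator $\mathcal B$ maps $L^2$ uniformly into the Schwartz space, so Duhamel's formula relative to $e^{-itF}$ gives Eq. (8). This completes the case $p=0$.

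*Step 6: return to the original kernel.* Let $p>0$, and mark with a tilde the operators built from $\tilde W$. We have $\tilde W\ge c|x|^2$, and its derivatives of order $k$ are $O((1+|x|)^{2-k})$. By global elliptic regularity [20], powers of $\tilde h$ or of $\tilde F+C$ therefore define norms uniformly equivalent to the norms $\|\cdot\|_{(k)}$.

Let $\Pi$ be the spectral projection of $\tilde F$ below $\epsilon^{-1/2}$. By Eq. (6) and the smoothing property of $\tilde{\mathcal B}$, the operators $(F-\tilde F)\Pi$, $\mathcal B-\tilde{\mathcal B}$ and $\mathcal B(1-\Pi)$ are $O(\epsilon^\infty)$. Duhamel's formula also gives

$$\|e^{t\tilde{\mathcal A}}\Pi v\|_{(2n)}\le C_n\big[\epsilon^{-n/2}+(1+|t|)^4\big]\|v\| .$$

Put $F_\perp=(1-\Pi)F(1-\Pi)$, which is self-adjoint. It follows that

$$\mathcal U(t)=e^{t\tilde{\mathcal A}}\Pi+e^{-itF_\perp}(1-\Pi)$$

solves the original Eq. (7) with a residual $O(\epsilon^\infty)$ for $|t|\le\epsilon^{-s}$. Since $\mathcal U(0)=1$ and $\mathcal U$ obeys Eq. (8), one more use of Duhamel's formula gives $e^{t\mathcal A}=\mathcal U(t)+O(\epsilon^\infty)$. This proves Eq. (8). It also proves Eq. (9), because $\Pi Y$ satisfies the six constraints up to $O(\epsilon^\infty)$. ∎

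For weak perturbations Theorem 2 carries over to the full equation. Since $|W|\le C/\epsilon$, the terms omitted from Eq. (7) are $O(\epsilon^{-1}\|v\|^2)+O(\epsilon^\infty)$. By Duhamel's formula, an input within $\delta$ of $Q$ stays within $C\Lambda(1+t)^3\delta$ of the rotating profile as long as $\Lambda^2(1+t)^7\delta\le c\epsilon$. For $p>0$ we require here $t\le\epsilon^{-s}$ and $\delta\ge\epsilon^n$, with any fixed $s$ and $n$. In particular, the exact solution with input $Q$ rotates rigidly over these distances, up to $O(\epsilon^\infty)$.

For $m\ge2$ we can also treat strong perturbations, whose size does not decrease with the power.

**Theorem 3.** *Let $m\ge2$ and $0\le p\le1$. Suppose that $\|u(0)\|=1$ and $\|u(0)-\phi\|_{(2)}\le\delta\le1$. As long as $\theta=(1+z)\epsilon^{1/6}\le c$, the solution of Eq. (2) satisfies*

$$\inf_{\mathcal T}\|u(t)-\mathcal T\phi\|\le C(\delta+\sqrt\theta).$$

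*Here $\mathcal T$ runs over combinations of phase shifts, rotations, translations and tilts. The constants depend only on $m$ and $w$.*

The anharmonicity mixes the modes over $z\sim1$, whereas the theorem covers $z\ll P^{1/12}$.

*Proof. Step 1: the Lyapunov functional.* Let $\mathcal M$ be the set of fields $\chi$ with unit norm, zero centroid and zero mean momentum. Write $\langle A\rangle=\langle\chi,A\chi\rangle$. By Eq. (3), on $\mathcal M$,

$$\mathcal P=\tfrac12\iint|x-x'|^4|\chi(x)|^2|\chi(x')|^2=\langle|\zeta|^4\rangle+2\langle|\zeta|^2\rangle^2+|\langle\zeta^2\rangle|^2 .$$

Let $\bar{\mathcal P}$ be its average over the flow $e^{-itH_0}$, which has period $\pi$ and preserves $\mathcal M$. Substituting $\zeta=a_+^\dagger+a_-$, we find that $\bar{\mathcal P}$ differs by a function of $\langle N\rangle$ from

$$\mathcal V=\langle D\rangle+4|\langle a_+a_-\rangle|^2+|\langle a_+^2\rangle|^2+|\langle a_-^2\rangle|^2+4|\langle a_+^\dagger a_-\rangle|^2 .\tag{16}$$

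For $m\ge2$ every term vanishes on the span of $\phi_\pm$. Also $\mathcal V\ge c\|\chi^\perp\|_{(2)}^2$, where $\chi^\perp$ is the part of $\chi$ orthogonal to that span. The recentered input has $\mathcal V=\mathcal V_0\le C\delta^2$.

*Step 2: a comparison field.* The field $u$ may develop tails on which $\mathcal V$ is not controlled. We follow instead a field $\psi$ that starts from $u(0)$ and solves

$$i\psi_t=\big[-\Delta+W*|u|^2+(\tilde W-W)(x-x_c)\big]\psi .$$

Here $W$ is the original kernel and $x_c(t)$ is the centroid of $\psi$. The solution is obtained by a contraction in the path $x_c$. Let $\chi\in\mathcal M$ be $\psi$ with its centroid and tilt removed. At $z=0,1,2,\dots$ we project $\chi$ onto the levels $N\le N_*=\epsilon^{-5/6}$, normalize it, and recenter it.

Put $d=\|u-\psi\|$. We assume $\mathcal V\le\mathcal V_0+1$ and $d\le\sqrt\epsilon$, and will recover both bounds with a margin. The first one bounds $\|\chi\|_{(2)}$. Each projection therefore changes $\psi$, $\langle L\rangle$ and the quadratic moments by $O(1/N_*)$. Since $D\ge0$ commutes with $N$, it raises $\mathcal V$ by at most $C/N_*$. Afterwards

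$$\|\chi\|_{(k)}\le C_kN_*^{k/2-1},\qquad k\ge2.\tag{17}$$

Between projections $i\chi_t=(\tilde h+U)\chi$, where $U$ now equals $W*|u(\cdot+x_c)|^2-W$ up to an affine function. The slope of that function is fixed by $\langle\nabla(\tilde W+U)\rangle=0$.

Write $O_n$ for a sum of monomials of degree at most $n$ in $x$ and $\nabla$, with coefficients that are uniformly bounded functions of $x$ together with all their derivatives. Then $|\langle O_{2k}\rangle|\le C\|\chi\|_{(k)}^2$. Commuting $O_{n'}$ with a function whose gradient is $O_n$ gives $O_{n+n'-1}$.

Split $|u(\cdot+x_c)|^2=|\chi|^2+\varrho$, so that $\int\varrho=0$. Under a shift by $x'$, a derivative of $W$ of order at least two changes by at most $C\min(1,\sqrt\epsilon|x'|)$. Hence the second derivatives of $W*\varrho$ are $(\sqrt\epsilon\,d+d^2)O_0$. Since $\chi$ has zero centroid,

$$W*|\chi|^2-W=\int\!\!\int_0^1(1-\tau)\,(x'\cdot\nabla)^2W(x-\tau x')\,|\chi(x')|^2\,d\tau\,dx' .$$

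The fourth derivatives of $W$ are $\epsilon O_0$, and they differ from those of $-\eta|x|^4$ by $\epsilon^2O_2$. With the quadratic polynomial $G=|x|^4*|\chi|^2-|x|^4$, we obtain

$$\nabla U=\epsilon O_1,\qquad \nabla U=-\eta\nabla G+\epsilon^2O_3+\big(\sqrt\epsilon\,d+\epsilon^2\|\chi\|_{(3)}^2\big)O_1 .\tag{18}$$

The constant vectors in these relations are estimated from the slope condition, using $\langle\nabla(|x|^4+G)\rangle=0$ and

$$\nabla(\tilde W-|x|^2)=\epsilon O_3=-\eta\nabla|x|^4+\epsilon^2O_5 .\tag{19}$$

The first relation in Eq. (18) gives $\frac{d}{dt}\langle\tilde h^k\rangle\le C_k\epsilon\langle\tilde h^k\rangle$. Thus Eq. (17) persists until the next projection, with larger constants. By Eq. (6), $\|(\tilde W-W)\chi\|=O(\epsilon^\infty)$. The linear flow with potential $W*|u|^2$ is unitary, so

$$d\le C(1+z)/N_*=C\theta\epsilon^{2/3}.\tag{20}$$

*Step 3: averaging.* Write $D=(N-m)^2+(N^2-L^2)/2$ and replace $N$ in it by $\tilde h/2-1$. Call the result $\hat D$, and let $\hat{\mathcal V}$ be the corresponding functional (16). Then $[\hat D,\tilde h]=0$ and $\hat D-D=\epsilon O_6$. Equations (17)–(19) give

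$$\frac{d\hat{\mathcal V}}{dt}=\eta\mathcal R+O(\epsilon^2N_*+\sqrt\epsilon\,d).$$

Here $\mathcal R$ is the derivative of $\mathcal V$ along the field $i(|x|^4*|\chi|^2)\chi$, with the term containing $[|x|^4,D]$ left out. It is a polynomial in expectations of polynomial operators of degree at most four.

The average of $\mathcal R$ over the oscillator flow is zero. The omitted term has zero average because the operators in Eq. (4) for $|\zeta|^4$ commute with $D$. For the full derivative, note that $\mathcal M$ modulo phase is symplectic, and that the Hamiltonian fields of $\langle H_0\rangle$ and $\mathcal P$ are tangent to it. The derivative is therefore a multiple of the Poisson bracket $\{\mathcal V,\mathcal P\}$ on $\mathcal M$. Its average is $\{\mathcal V,\bar{\mathcal P}\}$, which vanishes because $\mathcal V-\bar{\mathcal P}$ is a function of $\langle N\rangle$.

It follows that

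$$\mathcal C(\chi)=\frac1\pi\int_0^\pi\tau\,\mathcal R(e^{-i\tau H_0}\chi)\,d\tau$$

is bounded and satisfies $d\mathcal C/dt=\mathcal R+O(\epsilon N_*)$. Integrate the derivative of $\hat{\mathcal V}-\eta\mathcal C$ over an interval of length at most $1/\epsilon$, and include one projection. The increase of $\mathcal V$ is at most

$$C\big(\epsilon N_*+d/\sqrt\epsilon+1/N_*\big)\le C\epsilon^{1/6}.$$

The change of $\langle L\rangle$ obeys the same bound, because the self-torque $\langle\partial_\varphi G\rangle$ vanishes. Summing over the intervals gives $\mathcal V\le\mathcal V_0+C\theta$, and $\langle L\rangle$ changes by at most $C\theta$. Together with Eq. (20), this recovers both assumptions when $\theta\le c$.

Finally, write $\chi=\alpha'\phi_++\beta'\phi_-+\chi^\perp$. Up to $O(\mathcal V)$ we have $|\alpha'|^2+|\beta'|^2=1$ and $m(|\alpha'|^2-|\beta'|^2)=\langle L\rangle$. So $|\alpha'|^2$ and $|\beta'|^2$ stay within $C(\delta^2+\theta)$ of their initial values. Hence $|\alpha'|$ and $|\beta'|$ stay within $C(\delta+\sqrt\theta)$ of $\alpha$ and $\beta$. A rotation and a phase shift remove the phases of $\alpha'$ and $\beta'$, and Eq. (20) transfers the estimate to $u$. ∎

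In conclusion, a smooth nonlocal response stabilizes necklaces and azimuthons of every order at high power. For four or more lobes the reason is the sum of squares (16), which requires no rotation. For the dipole, Eq. (13) gives a margin of stability that grows with the spin, in line with the trend found in Ref. [8]. Without rotation, Eq. (15) shows that the outcome depends on the sign of $\kappa_2$. We have not computed the threshold powers or optimized the exponents in Theorems 2 and 3. For bounded responses we claim neither exact rigid rotation nor nonlinear stability at all distances. Responses singular at the origin, such as the thermal one, lie outside our assumptions and are known to behave differently [5].

**References**

1. C. Conti, M. Peccianti, and G. Assanto, Phys. Rev. Lett. **92**, 113902 (2004).
2. C. Rotschild, O. Cohen, O. Manela, M. Segev, and T. Carmon, Phys. Rev. Lett. **95**, 213904 (2005).
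3. D. Briedis, D. E. Petersen, D. Edmundson, W. Krolikowski, and O. Bang, Opt. Express **13**, 435 (2005).
4. A. I. Yakimenko, V. M. Lashkin, and O. O. Prikhodko, Phys. Rev. E **73**, 066605 (2006).
5. S. Skupin, O. Bang, D. Edmundson, and W. Krolikowski, Phys. Rev. E **73**, 066603 (2006).
6. D. Buccoliero, A. S. Desyatnikov, W. Krolikowski, and Yu. S. Kivshar, Phys. Rev. Lett. **98**, 053901 (2007).
7. A. S. Desyatnikov, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. Lett. **95**, 203904 (2005).
8. S. Lopez-Aguayo, A. S. Desyatnikov, Yu. S. Kivshar, S. Skupin, W. Krolikowski, and O. Bang, Opt. Lett. **31**, 1100 (2006); arXiv:nlin/0512053.
9. S. Lopez-Aguayo, A. S. Desyatnikov, and Yu. S. Kivshar, Opt. Express **14**, 7903 (2006).
10. A. W. Snyder and D. J. Mitchell, Science **276**, 1538 (1997).
11. M. Maeda and S. Masaki, arXiv:1109.2653.
12. D. A. Zezyulin, G. L. Alfimov, V. V. Konotop, and V. M. Pérez-García, arXiv:0804.4592.
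13. S. Skupin, M. Grech, and W. Krolikowski, Opt. Express **16**, 9118 (2008); arXiv:0804.4659.
14. F. Maucher, D. Buccoliero, S. Skupin, M. Grech, A. S. Desyatnikov, and W. Krolikowski, Opt. Quantum Electron. **41**, 337 (2009).
15. S. Ouyang, Q. Guo, and W. Hu, arXiv:physics/0609163.
16. T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013).
17. D. Bambusi and N. N. Nekhoroshev, Physica D **122**, 73 (1998).
18. J. Bourgain, Int. Math. Res. Not. **1998**, 253 (1998).
19. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
20. M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed. (Springer, 2001), Chap. IV.
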